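\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\newcommand\vc[1]{\bar{#1}}
\newcommand\one{\mathbf{1}}
\newcommand\E{\mathbb{E}}

\title{A short computer-free proof of the characterization of degree-$3$
perfect colorings of $n$-cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of the hypercube $Q_n$ is perfect if the color of a vertex
determines how many neighbors of each color it has. Its degree is at most~$3$
if the indicator of each color is a real polynomial of degree at most~$3$.
Krotov and Valyuzhenich described all such colorings with more than two colors
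by a computer search, which starts from a computer classification of resilient
Boolean functions. We give a short elementary proof of this description that
uses neither computation. The main step is to merge every color with its
antipodal color and to count the neighbors of one vertex modulo~$2$. The proof
also yields three $3$-colorings that are counted in the table of Krotov and
Valyuzhenich but are missing from the wording of their theorem.
\end{abstract}

\section{Introduction}

A \emph{$k$-coloring} of a graph is a map from its vertices onto a set of $k$
\emph{colors}; the preimages of the colors are the \emph{classes}. The coloring
is \emph{perfect} if the number $S_{i,j}$ of color-$j$ neighbors of a
color-$i$ vertex depends on $i$ and $j$ only. The matrix $(S_{i,j})$ is then
the \emph{quotient matrix}. Colorings that differ by an automorphism of the
graph and a renaming of the colors are \emph{equivalent}.

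We take $\{1,-1\}^n$ as the vertex set of the \emph{hypercube} $Q_n$, so that
the neighbors of $\vc x=(x_1,\ldots,x_n)$ are obtained by negating one
coordinate. The automorphisms of $Q_n$ permute the variables and change their
signs. Each real function on $Q_n$ is given by a unique multilinear
polynomial, and the variables that occur in it are the \emph{essential}
arguments of the function. The \emph{degree} of a perfect coloring is the
largest degree of the indicator $\one_C$ of a class $C$. It equals $d$ exactly
when the least eigenvalue of the quotient matrix is $n-2d$ (see
Lemma~\ref{l:alg}). An argument is essential for a coloring if it is essential
for some $\one_C$.

We recall what is known about colorings of small degree. By a theorem of Nisan
and Szegedy~\cite{NS}, a Boolean function of degree $d$ depends on no more than
$d\,2^{d-1}$ arguments, so for two colors and a fixed degree the problem is
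finite.
\begin{itemize}
\item Up to equivalence and nonessential arguments, there is one perfect
$2$-coloring of degree~$1$ and there are three of degree~$2$; the latter go
back to Camion et al.~\cite{CCCS}. For arbitrary Hamming graphs, see
Meyerowitz~\cite{Mey} and Mogilnykh and Valyuzhenich~\cite{MV}.
\item Boolean functions of degree at most $3$ correspond to $(n-4)$-resilient
functions. Tarannikov and Kirienko~\cite{TK} showed, in these terms, that they
have at most $10$ essential arguments, and Zverev~\cite{Zv} proved this without
a computer. Rasoolzadeh~\cite{Ras} classified these functions by computer.
\item Krotov and Valyuzhenich~\cite{KV} used Rasoolzadeh's list to generate the
perfect colorings of $Q_{10}$ of degree at most $3$, and showed by a further
computer check that larger cubes give nothing new. Their main structural
result \cite[Theorem~1]{KV} says that a few explicit constructions account for
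all these colorings with more than two colors.
\end{itemize}

In this work, we prove the last result by hand, for all $n$ at once
(Theorem~\ref{th:main}). To our knowledge, the computation in~\cite{KV} was the
only proof so far. Our proof depends on none of the results above. It also
shows that the statement in~\cite{KV} needs a small addition
(Remark~\ref{r:three}).

The constructions are due to Krotov and Valyuzhenich, as is the idea of
describing them by splitting a color into two ``twin'' colors. Our tools are
standard. For perfect colorings as invariant subspaces, see
\cite[Ch.~5]{God}. Pointwise products of eigenfunctions in such a subspace were
used for completely regular codes by Koolen, Lee, Martin, and
Tanaka~\cite{KLM,KLMT}. That the antipodal map permutes the colors is also
known, see \cite{Kro} and \cite[Section~2.2]{KV}. What we add is the reduction
in Proposition~\ref{p:red}, which rests on the parity identity~\eqref{eq:key},
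and the direct derivation of the constructions from it.

Section~\ref{s:bg} contains two preliminary lemmas. In Section~\ref{s:red}, we
reduce the problem to splitting the colors of a balanced $2$-coloring of
degree~$2$. In Section~\ref{s:descr}, we find all these splittings and obtain
the theorem.

\section{Background}\label{s:bg}

\subsection{Forms, the algebra of a coloring}

Let $U_d$ be the span of the multilinear monomials of degree $d$. We call its
elements \emph{forms} of degree $d$. Write $\E$ for the mean over $Q_n$; the
monomials are orthonormal for the inner product $\E(\varphi\psi)$. Put
$$
\Delta\varphi(\vc x)=\sum_{\vc y\sim\vc x}\bigl(\varphi(\vc x)-\varphi(\vc y)\bigr),
$$
where $\vc y$ runs over the neighbors of $\vc x$. A monomial of degree $d$
changes its sign along exactly $d$ of the edges at each vertex, so
\begin{equation}\label{eq:lap}
\Delta\varphi=2d\,\varphi\qquad\mbox{for }\varphi\in U_d .
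\end{equation}

For a coloring $f$, let $A=A(f)$ be the space of real functions that are
constant on each class, and let $A_d=A\cap U_d$. The space $A$ is closed under
multiplication, and the classes are the minimal nonempty sets whose indicators
lie in $A$.

\begin{lemma}[folklore]\label{l:alg}
A coloring is perfect if and only if $A=\bigoplus_d A_d$, that is, $A$ is
spanned by forms. In this case, the eigenvalues of the quotient matrix are the
numbers $n-2d$ with $A_d\ne0$.
\end{lemma}
\begin{proof}
Let $M=n\,\mathrm{Id}-\Delta$ be the adjacency operator. Since $M\one_C(\vc x)$
is the number of neighbors of $\vc x$ in $C$, the coloring is perfect if and
only if $MA\subseteq A$, and then the quotient matrix represents $M$ on $A$.
By~\eqref{eq:lap}, $M$ is diagonalizable, with eigenspaces $U_d$ and eigenvalues
$n-2d$. A subspace is invariant under such an operator if and only if it is the
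sum of its intersections with the eigenspaces.
\end{proof}

\subsection{Sign forms, halves and their splittings}

A \emph{sign form} is a form with all values in $\{1,-1\}$. By~\eqref{eq:lap},
a sign form of degree $d\ge1$ is the same thing as a $2$-coloring in which every
vertex has exactly $d$ neighbors of the other color. The sign forms of degree
$0$ are $\pm1$. The next lemma is known (cf.~\cite{CCCS}); we include a proof.

\begin{lemma}\label{l:sign}
Up to an automorphism of $Q_n$, the only linear sign form is $x_1$, and the only
quadratic sign forms are $x_1x_2$ and
$$
\kappa=\tfrac12(x_1x_2+x_2x_3+x_3x_4-x_4x_1).
$$
\end{lemma}
\begin{proof}
Suppose that a nonzero linear form has all values in $\{0,\pm1\}$. Each
coefficient is half the difference of two values, and the absolute values of
the coefficients add up to the maximum value, $1$. Hence the form is $\pm x_j$
or $\frac12(\pm x_j\pm x_l)$. Only $\pm x_j$ has no zeros.

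Let $q$ be a quadratic sign form. For each $i$, write $q=x_i\ell_i+r_i$, where
$\ell_i$ and $r_i$ do not involve $x_i$. The linear form
$\ell_i=\frac12(q|_{x_i=1}-q|_{x_i=-1})$ has values in $\{0,\pm1\}$, so it is
zero or one of the forms just found. The squares of the coefficients of $q$ add
up to $\E(q^2)=1$. Therefore either $q=\pm x_ix_j$, or $q$ has four monomials
with coefficients $\pm\frac12$ and every variable occurs in none or two of
them. In the second case the monomials form a $4$-cycle. After renaming and
negating variables, $q=\frac12(x_1x_2+x_2x_3+x_3x_4\pm x_4x_1)$, and
$q(1,\ldots,1)\ne2$ forces the minus sign. Finally, $\kappa$ is a sign form,
because the four terms of $2\kappa$ have product $-1$.
\end{proof}

A \emph{half} is a set $H=\{q=1\}$, where $q$ is a quadratic sign form. Its
complement $\{-q=1\}$ is also a half. A \emph{splitting} of $H$ is a form $u$
that equals $\pm1$ on $H$ and $0$ outside $H$. We say that $u$ \emph{splits}
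$H$ into the sets $\{u=1\}$ and $\{u=-1\}$. Both are nonempty, since a
nonconstant form has mean~$0$.

\section{Perfect colorings of degree at most $3$}

\subsection{Reduction to splittings}\label{s:red}

In this subsection, $f$ is a perfect coloring of $Q_n$ of degree at most $3$
with at least three colors. Thus $A=A_0\oplus A_1\oplus A_2\oplus A_3$. We
first look at $A_1$.

\begin{lemma}\label{l:prod}
If $x_n\in A$, then $f$ is equivalent to $(x_n,g(x_1,\ldots,x_{n-1}))$, where
$g$ is a nonconstant perfect coloring of $Q_{n-1}$ of degree at most $2$.
\end{lemma}
\begin{proof}
Each class lies in one of the two faces $x_n=\pm1$. A vertex has just one
neighbor in the opposite face, so the color of that neighbor is determined by
the color of the vertex. Hence the involution that negates $x_n$ permutes the
classes. So the classes are the sets $C\times\{1\}$ and $C\times\{-1\}$, where
$C$ runs over the classes of a coloring $g$ of $Q_{n-1}$. As $f$ has at least
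three colors, $g$ is nonconstant.

The space $A(g)$ consists of the functions in $A$ that do not involve $x_n$.
Their homogeneous components also lie in $A$ and do not involve $x_n$, so $g$
is perfect. If $\varphi\in A(g)$ is a cubic form, then $x_n\varphi\in A_4=0$.
Thus $g$ has degree at most~$2$.
\end{proof}

\begin{lemma}\label{l:lin}
If $A$ contains none of $x_1,\ldots,x_n$, then either $A_1=0$ or, up to an
automorphism of $Q_n$, $A_1$ is spanned by $x_1+\cdots+x_s$ with $s\in\{2,3\}$.
\end{lemma}
\begin{proof}
Let $\ell=\sum_i c_ix_i\in A_1$, where $\max_i|c_i|=1$. For distinct
$h,i,j,l$, the coefficient of $x_hx_ix_jx_l$ in $\ell^4\in A$ is
$24c_hc_ic_jc_l$. Hence at most three of the $c_i$ are nonzero. The linear
component of $\ell^3\in A$ is
$$
3\Bigl(\sum_i c_i^2\Bigr)\ell-2\sum_i c_i^3x_i ,
$$
so $A_1$ is closed under cubing the coefficients. Repeating this operation and
passing to the limit, we get $\ell'=\sum_{i:\,|c_i|=1}c_ix_i\in A_1$. If
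$\ell'\ne\ell$, then $\ell'$ and $\ell-\ell'$ are nonzero elements of $A_1$ in
disjoint sets of variables, with at most three variables in total. One of them
is then a multiple of a variable, contrary to the hypothesis.

So all $c_i$ lie in $\{0,\pm1\}$, and two or three of them are nonzero. In
particular, the real vector space $A_1$ contains only finitely many lines, and
$\dim A_1\le1$.
\end{proof}

\begin{proposition}\label{p:red}
Up to equivalence, one of the following holds:
\begin{itemize}
\item[\rm(a)] $f=(x_n,g)$, with $g$ as in Lemma~\ref{l:prod};
\item[\rm(b)] $f=x_1+x_2+x_3$;
\item[\rm(c)] there are two complementary halves, each of which is a class or
is split into two classes by a form of degree at most $3$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemmas~\ref{l:prod} and~\ref{l:lin}, we may assume that $A_1=0$ or that
$A_1$ is spanned by $\ell=x_1+\cdots+x_s$, $s\in\{2,3\}$. Define the
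\emph{weight} of a set $B$ of vertices as $4\,\E(\one_B)$.

\emph{Step 1: merging antipodal classes.}
The substitution $\vc x\mapsto-\vc x$ acts on $A_d$ as multiplication by
$(-1)^d$. So it preserves $A$ and permutes the classes. Moreover, the even
functions in $A$ make up $A_0\oplus A_2$, and the odd ones make up
$A_1\oplus A_3$. For a class $C$, call $B=C\cup(-C)$ a \emph{block}. The block
is \emph{single} if $C=-C$ and \emph{double} otherwise. The blocks partition
the vertex set.

Let $B$ be a block of weight $m$. The function $\one_B-m/4$ is even and has
mean $0$, so it lies in $A_2$. By~\eqref{eq:lap}, $\Delta\one_B=4\cdot\one_B-m$.
This means that every vertex of $B$ has exactly $4-m$ neighbors outside $B$. In
particular, the weights of the blocks are positive integers with sum~$4$.

\emph{Step 2: a parity identity.}
Let $B=C\cup(-C)$ be a double block of weight $m$. The function
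$u=\one_C-\one_{-C}$ is odd, so $u=u_1+u_3$ with $u_1\in A_1$, $u_3\in A_3$, and
$$
\Delta u=2u_1+6u_3=6u-4u_1 .
$$
If $A_1=0$, put $\tau=0$. Otherwise, let $t$ be the value of $\ell$ on $C$ and
put $\tau=t^2/s$. In the latter case $u\ell=t\,\one_B$, and $u_1$ is the
orthogonal projection of $u$ onto $A_1$, so
$$
u_1=\frac{\E(u\ell)}{\E(\ell^2)}\,\ell=\frac{tm}{4s}\,\ell .
$$
In both cases, $\Delta u(\vc x)=6-m\tau$ for $\vc x\in C$. On the other hand, if
$\vc x$ has $N$ neighbors in $-C$, then $\Delta u(\vc x)=2N+(4-m)$ by Step~1.
Therefore
\begin{equation}\label{eq:key}
m(1-\tau)=2N-2\quad\mbox{is an even integer.}
\end{equation}

\emph{Step 3: the case $s=3$.}
Here $\ell$ is odd and has no zeros, so all blocks are double. The sets
$\{|\ell|=3\}$ and $\{|\ell|=1\}$ are unions of blocks and have weights $1$
and~$3$. Hence the first set is a block. For a block inside the second set, we
have $\tau=1/3$, and \eqref{eq:key} shows that $3$ divides $m$. So the second
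set is a block too. Thus there are four classes, they are the level sets of
$\ell$, and (b) holds.

\emph{Step 4: the cases $A_1=0$ and $s=2$.}
Now $\tau\in\{0,2\}$, so by~\eqref{eq:key} every double block has even weight.
If some block had weight $4$, it would be the only block. If some block had
weight $3$, there would be just two blocks, both single. Either way $f$ would
have at most two colors. Hence all weights are $1$ or $2$, and the blocks can be
grouped into two sets $H$ and $H'$ of weight $2$. The function
$\one_H-\one_{H'}\in A$ is even and has mean $0$, so it is a quadratic sign form.
Thus $H$ and $H'$ are halves. For each of them, there are three possibilities.
\begin{itemize}
\item It is a single block, that is, a class.
\item It consists of two blocks $C$ and $D$ of weight $1$. They are single, so
they are classes. The function $\one_C-\one_D$ is even and has mean $0$, so it
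lies in $A_2$.
\item It is a double block $C\cup(-C)$. If $\tau=0$, then $u_1=0$ and
$u\in A_3$. If $\tau=2$, then $t=\pm2$, so the block lies in $\{x_1=x_2\}$. The
two sets have equal weights and so coincide, whence $u=\pm\ell/2\in A_1$.
\end{itemize}
This proves (c).
\end{proof}

\subsection{The splittings and the list of colorings}\label{s:descr}

By Lemma~\ref{l:sign}, there are only two kinds of halves. Their splittings are
found from one observation. If a form $u$ vanishes at $\vc x$, then
$\Delta u(\vc x)=0$ by~\eqref{eq:lap}, so the values of $u$ on the neighbors of
$\vc x$ add up to $0$. A vertex outside a half $H$ has exactly two neighbors in
$H$. Hence
\begin{itemize}
\item[$(*)$] \emph{a splitting of $H$ takes opposite values at any two vertices
of $H$ that have a common neighbor outside $H$.}
\end{itemize}

\begin{proposition}\label{p:two}
For $\varepsilon=\pm1$, the degree-$d$ splittings of $\{x_1x_2=\varepsilon\}$
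are the functions $\frac12(x_1+\varepsilon x_2)\,a$, where $a$ is a sign form of
degree $d-1$ in $x_3,\ldots,x_n$.
\end{proposition}
\begin{proof}
Negating $x_2$ if necessary, assume that $\varepsilon=1$. The listed functions
are clearly splittings. Conversely, let $u$ be a splitting of degree $d$, and
put $a(\vc y)=u(1,1,\vc y)$. By~$(*)$, $u(-1,-1,\vc y)=-a(\vc y)$. So
$u=\frac12(x_1+x_2)\,a$, and the $\pm1$-valued function $a$ must be a form of
degree $d-1$.
\end{proof}

For the halves defined by $\kappa$, we need the quadratic forms
\begin{align*}
\alpha&=\tfrac14(x_1+x_2)(x_3+x_4), & \beta&=\tfrac14(x_2+x_3)(x_4-x_1),\\
\alpha'&=\tfrac14(x_1-x_2)(x_3-x_4), & \beta'&=\tfrac14(x_2-x_3)(x_4+x_1).
\end{align*}

\begin{proposition}\label{p:four}
The degree-$d$ splittings of $\{\kappa=1\}$ are the functions
$\alpha a+\beta b$, where $a$ and $b$ are sign forms of degree $d-2$ in
$x_5,\ldots,x_n$. The same holds for $\{\kappa=-1\}$, with $\alpha'$, $\beta'$ in
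place of $\alpha$, $\beta$.
\end{proposition}
\begin{proof}
Negating $x_2$ and $x_4$ turns $\kappa,\alpha,\beta$ into
$-\kappa,\alpha',\beta'$, so it suffices to prove the first claim. In $Q_4$, the
set $\{\kappa=1\}$ is the induced $8$-cycle $(\vc z_j)_{j\in\mathbb Z_8}$, where
$$
\vc z_0=({+}{+}{+}{+}),\quad \vc z_1=({-}{+}{+}{+}),\quad
\vc z_2=({-}{-}{+}{+}),\quad \vc z_3=({-}{-}{-}{+}),
$$
and $\vc z_{j+4}=-\vc z_j$. We have
$\alpha(\vc z_{2j})=\beta(\vc z_{2j+1})=(-1)^j$, and all other values of
$\alpha$ and $\beta$ on $Q_4$ are $0$. Hence the listed functions are splittings.

Conversely, let $u$ be a splitting of degree $d$, and put
$a(\vc y)=u(\vc z_0,\vc y)$ and $b(\vc y)=u(\vc z_1,\vc y)$. Of the two common
neighbors of $\vc z_j$ and $\vc z_{j+2}$, only $\vc z_{j+1}$ is on the cycle.
By~$(*)$, $u(\vc z_{j+2},\vc y)=-u(\vc z_j,\vc y)$ for all $j$, which gives
$u=\alpha a+\beta b$. Regard $u$ as a polynomial in $x_1,\ldots,x_4$. The
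coefficients of $x_2x_3$ and $x_3x_4$ are $a/4$ and $b/4$. So the $\pm1$-valued
functions $a$ and $b$ are forms of degree $d-2$.
\end{proof}

\begin{theorem}\label{th:main}
A coloring of $Q_n$ with more than two colors is perfect of degree at most $3$
if and only if it is equivalent to one of the following.
\begin{itemize}
\item[\rm(I)] The coloring $(x_n,g(x_1,\ldots,x_{n-1}))$, where $g$ is a
nonconstant perfect coloring of $Q_{n-1}$ of degree at most $2$.
\item[\rm(II)] The half $\{x_1x_2=1\}$ is split into two classes by
$\frac12(x_1+x_2)\,a$, and its complement is a class or is split into two
classes by $\frac12(x_1-x_2)\,a'$. Here $a$ and $a'$ are sign forms of degree at
most $2$ in $x_3,\ldots,x_n$.
\item[\rm(III)] The half $\{\kappa=1\}$ is split into two classes by
$\alpha a+\beta b$, and its complement is a class or is split into two classes
by $\alpha'a'+\beta'b'$. Here each of the pairs $(a,b)$ and $(a',b')$,
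independently, is $(\pm1,\pm1)$ or $(\pm x_i,\pm x_j)$ with $i,j\ge5$, possibly
$i=j$.
\item[\rm(IV)] The coloring $x_1+x_2+x_3$.
\end{itemize}
\end{theorem}
\begin{proof}
For the ``only if'' part, apply Proposition~\ref{p:red}. Cases (a) and (b) are
(I) and (IV). In case (c), at least one half is split, because there are more
than two colors. By Lemma~\ref{l:sign}, we may assume that this half is
$\{x_1x_2=1\}$ or $\{\kappa=1\}$. Propositions~\ref{p:two} and~\ref{p:four} then
give (II) and (III), since the sign forms of degree at most $1$ are $\pm1$ and
$\pm x_i$.

For the ``if'' part, by Lemma~\ref{l:alg} it is enough to span $A$ by forms of
degree at most $3$. In (I), $A=A(g)\oplus x_nA(g)$. In (II) and (III), $A$ is
spanned by $1$, the quadratic sign form, and the one or two splittings. In (IV),
$A$ is spanned by $1$ and the elementary symmetric polynomials in
$x_1,x_2,x_3$.
\end{proof}

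\begin{remark}\label{r:dict}
With bits $0,1$ read as signs $1,-1$, the list matches \cite[Theorem~1]{KV} as
follows.
\begin{itemize}
\item Type (I) is \cite[Proposition~3]{KV}.
\item Type (II) with four colors is \cite[Proposition~4]{KV}; the sign forms $a$
and $a'$ are the two input colorings of that construction.
\item Type (III) with three or four colors is \cite[Proposition~5]{KV} or
\cite[Proposition~6]{KV}, respectively. Up to the numbering of the variables,
the colorings called $g$ and $g_{i,j}$ there are given by the splittings
$\alpha+\beta$ and $\alpha x_j+\beta x_i$. Other choices of signs split a half
in an equivalent way: reversing the order of $x_1,\ldots,x_4$ preserves $\kappa$
and $\alpha$ and negates $\beta$, while exchanging the two colors negates the
whole splitting.
\item Type (II) with three colors and constant $a$ is the distance coloring of
$Q_2$, and type (IV) is the distance coloring of $Q_3$, with nonessential
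arguments added.
\end{itemize}
\end{remark}

\begin{remark}\label{r:three}
Remark~\ref{r:dict} leaves out the $3$-colorings of type (II) with nonconstant
$a$. By Lemma~\ref{l:sign}, there are three of them, with $a=x_3$, $a=x_3x_4$,
and $a=\kappa(x_3,\ldots,x_6)$. In binary notation, the first one divides $Q_3$
into $\{000,111\}$, $\{001,110\}$, and the other four vertices.

These three colorings are not covered by the wording of \cite[Theorem~1]{KV}.
The only $3$-colorings listed there are the distance coloring of $Q_2$, which
has just two essential arguments, and those of type (III), whose largest class
depends on four arguments rather than two. To repair the statement, it suffices
to allow merging the last two colors in \cite[Proposition~4]{KV}. The
computation in~\cite{KV} did count them: our seven $3$-colorings have $2,3,4,6$
(type~II) and $4,5,6$ (type~III) essential arguments, in agreement with the row
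$k=3$ of \cite[Table~1]{KV}.
\end{remark}

In~\cite{KV}, the bound on the number of essential arguments is needed to make
the search finite. Here it is a consequence of the theorem.

\begin{corollary}\label{c:ten}
A perfect $k$-coloring of $Q_n$ of degree at most $3$ with $k\ge3$ has
$k\in\{3,4,6,8\}$ and at most $10$ essential arguments.
\end{corollary}
\begin{proof}
Types (II), (III), and (IV) have three or four colors and at most $2+4+4$,
$4+2+2$, and $3$ essential arguments, respectively. For type (I), it suffices to
show that $g$ has at most four colors and at most four essential arguments. If
$g$ has two colors, this follows from the bound $d\,2^{d-1}$ of~\cite{NS}.
Otherwise Theorem~\ref{th:main} applies to $g$, which has degree at most $2$ and
so is not of type (IV). If $g$ is of type (II) or (III), then its splittings
have degree at most $2$, and the claim is immediate. If $g$ is of type (I), then
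it is built from a perfect coloring of degree~$1$. That coloring has two colors,
since all four types have degree at least $2$, and one essential argument
by~\cite{NS}.
\end{proof}

For two colors, the bound $10$ is the result of \cite{TK,Zv} quoted in the
introduction. Together with Corollary~\ref{c:ten}, it gives a computer-free
proof of \cite[Proposition~2]{KV}, which was asked for in that paper.

\section{Conclusion}

We have described the perfect colorings of $Q_n$ of degree at most $3$ with more
than two colors without any list of Boolean functions of degree $3$. This is
possible because the even part of such a coloring has degree at most $2$, so the
densities of the blocks are multiples of $1/4$. The identity~\eqref{eq:key} then
tells which blocks can consist of two colors.

The argument also shows why two colors behave differently. If the whole cube is
one double block, then the coloring can be an arbitrary cubic sign form, and the
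even part says nothing about it. The enumeration of the $33$ perfect
$2$-colorings of degree $3$ \cite[Theorem~2]{KV} and the enumeration of
$(n-4)$-correlation-immune colorings \cite[Section~4]{KV} are separate
computational results, which we neither use nor reprove.

\end{document}
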